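\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\dd}{\,\mathrm d}

\title{Time-analyticity of particle trajectories in ideal fluid flow\\
from a single quadratic recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles of an ideal fluid move along time-analytic paths even when the
vorticity is barely better than continuous. Zheligovsky and Frisch proved this
for periodic flow by solving, at each order of a Taylor expansion, a div--curl
system with a cubic right-hand side. We give a shorter proof. The Jacobian
matrix of the Lagrangian map has curl-free rows and its cofactor matrix has
divergence-free rows, so their sum determines both. This sum obeys one quadratic
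equation, free of constraints, and the convergence of its Taylor series comes
down to $\frac13+\frac16+\frac12=1$. The same estimate covers vorticities that
are H\"older-continuous, have an absolutely convergent Fourier series, or are
analytic, and it improves the numerical bounds of those authors on the radius of
convergence. The argument also applies to the Euler--Poisson equations in an
Einstein--de Sitter universe.
\end{abstract}

\section{Introduction}\label{s:intro}

\citet{Cau} found that the vorticity of an ideal incompressible fluid is carried
along like a material line element, that is, by the Jacobian matrix of the map
from initial to current particle positions. Material surface elements are
carried by the cofactor matrix of that map. We shall see that the equations of
motion become particularly simple when written for the sum of these two
matrices. We use this to prove that particle trajectories are analytic in time
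for as long as the vorticity keeps a modest spatial regularity.

This fact has been proved in several ways. After \citet{Che} had shown the
trajectories to be infinitely differentiable, \citet{Ser} obtained analyticity
by treating the Euler equations as an analytic ordinary differential equation
(ODE) in a Banach space; see also \citet{Shn} and \citet{Her}. The shortest
argument of this type known to us is that of \citet{Rei}. He inverts a
div--curl operator with variable coefficients by a Neumann series, rearranges
that series to show that the resulting vector field is analytic, and applies the
existence theorem for analytic ODEs. \citet{CVW} instead bound all the time
derivatives by means of combinatorial identities.

The works closest to ours are \citet{FZ} and \citet{ZF}, the latter cited below
as ZF. There the curl of each time-Taylor coefficient of the displacement comes
from Cauchy's invariants, and its divergence from expanding the Jacobian
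determinant. Solving for the coefficient and taking norms leads to a cubic
inequality for a generating function. To obtain a good constant when the moduli
of the Fourier coefficients of the initial vorticity have a finite sum $\Gamma$,
ZF give a second proof, which symmetrises the interactions of pairs and triples
of modes. It yields a radius of convergence of at least $0.3096/\Gamma$, raised
to $0.3325/\Gamma$ by a further computation. They also treat a compressible
cosmological flow, whose equations are singular at the initial time.

We keep three things from these two papers: Cauchy's formulation, the expansion
in time, and the use of algebra norms in which the Helmholtz projection is
bounded. What we change is the unknown. Our recurrence is explicit and
quadratic. No determinant is expanded, no operator with variable coefficients is
inverted, and no theorem on ODEs is needed. One estimate, which never examines
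an interaction of Fourier modes, gives the radius $1/(3\Gamma)$ and so replaces
both proofs of ZF and their refinement.

The new unknown has antecedents. In elastodynamics the cofactor matrix was made
an independent variable by \citet{Qin} and \citet{DST}, and \citet{CKV} use the
inverse Jacobian matrix as an unknown for the Euler equations. Describing a
curl-free and a divergence-free field by their sum and difference is familiar
from geometric function theory \citep{IS}. We have not, however, met the closed
equation \eqref{Zeq} in the literature.

Section~\ref{s:inc} deals with incompressible flow. We derive a kinematic
identity in Section~\ref{ss:cof}, turn it into a recurrence in
Section~\ref{ss:rec} and prove analyticity in Section~\ref{ss:proof}.
Section~\ref{ss:radius}, which the proof does not need, sharpens the constant.
Section~\ref{s:cosmo} treats the cosmological flow and Section~\ref{s:end}
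concludes. The classical H\"older bound for the Helmholtz projection is proved
in the Appendix, so that no result is taken from the papers just cited.

\section{Incompressible flow}\label{s:inc}

\subsection{The Cauchy invariants and the cofactor matrix}\label{ss:cof}

We consider the three-dimensional Euler equations
\begin{equation}\label{euler}
\partial_tv+(v\cdot\nabla_x)v=-\nabla_xp,\qquad\nabla_x\cdot v=0,
\end{equation}
with initial velocity $v_0$ and initial vorticity $\omega_0$. A \emph{classical
solution} is one in which $v$ is $C^1$ in $(x,t)$, and $v$ and $p$ are
$2\pi$-periodic in each space variable.

Let $x=a+\xi(a,t)$ be the position of the particle that starts at $a$. A dot
denotes the time derivative at fixed $a$, and $\nabla$ acts on $a$. Derivatives
of merely continuous fields are taken in the sense of distributions. For the
moment
\begin{equation}\label{series}
\xi(a,t)=\sum_{s\ge1}\xi_s(a)\,t^s
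\end{equation}
is any power series, formal or convergent, with periodic $C^1$ coefficients.
Let $F=\nabla x$ be the matrix with rows $\nabla x_1,\nabla x_2,\nabla x_3$ and
let $J=\det F$. The cofactor matrix $C$ has rows
$\nabla x_2\times\nabla x_3$, $\nabla x_3\times\nabla x_1$,
$\nabla x_1\times\nabla x_2$, and
\begin{equation}\label{cramer}
CF\T=C\T F=JI,\qquad\dot J=\tr(\dot FC\T).
\end{equation}
Write $[w]$ for the antisymmetric matrix of the map $u\mapsto w\times u$, and put
\begin{equation}\label{cdef}
c=\sum_{i=1}^3\nabla\dot x_i\times\nabla x_i,\qquad\text{so that}\qquad
[c]=F\T\dot F-\dot F\T F.
\end{equation}
Cauchy's form of \eqref{euler} is
\begin{equation}\label{cauchy}
c=\omega_0,\qquad J=1.
\end{equation}
We shall solve \eqref{cauchy} and then check that \eqref{euler} follows.

Two kinematic facts hold for every series \eqref{series}. The first is that
\begin{equation}\label{piola}
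\text{$c$ and the rows of $C$ are divergence-free, and $c$ and $\dot J$ have zero mean.}
\end{equation}
Indeed, $\nabla f\times\nabla g=\nabla\times(f\nabla g)$ for $C^1$ functions, by
smooth approximation. Hence the rows of $C$ are curls (Piola's identity), and
$c$ is the curl of a periodic field. By \eqref{cramer}, $\dot J$ is a sum of
scalar products of gradients of periodic functions with periodic
divergence-free fields, and such products have zero mean.

The second fact is the identity
\begin{equation}\label{key}
\dot FC\T+\dot CF\T=[Fc]+\dot JI.
\end{equation}
To prove it, note that
\[
F\T(\dot FC\T-C\dot F\T)F=J[c]=F\T[Fc]F.
\]
The first equality follows from \eqref{cramer} and \eqref{cdef}, and the second
says that $F$ multiplies triple products by $J$. As $F=I+O(t)$ is an invertible
series, $\dot FC\T-C\dot F\T=[Fc]$. Adding the time derivative of $CF\T=JI$
gives \eqref{key}.

\subsection{A quadratic recurrence relation}\label{ss:rec}

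A periodic matrix field $M$ splits uniquely into the gradient $QM$ of a periodic
vector field and a remainder with divergence-free rows. The Helmholtz projection
$Q$ removes the mean and, for $k\ne0$, multiplies the Fourier coefficient
$\widehat M_k$ on the right by $kk\T/|k|^2$. Let $S=2Q-1$ be the associated
reflection.

Write $F=I+G$ and $C=I+H$, and take as the unknown
\[
Z=G+H.
\]
By \eqref{piola} this sum is a Helmholtz decomposition, so that
\begin{equation}\label{split}
G=QZ,\qquad H=Z-QZ,\qquad G-H=SZ.
\end{equation}
If $c=\omega_0$ and $J=1+\eta$, then \eqref{key} reads
\begin{equation}\label{Zeq}
\dot Z+\dot GH\T+\dot HG\T=[\omega_0+G\omega_0]+\dot\eta I.
\end{equation}
For incompressible flow $\eta=0$, and \eqref{Zeq} is a closed quadratic equation
for $Z$. We carry $\eta$ along for use in Section~\ref{s:cosmo}.

A subscript $s\ge1$ will denote the coefficient of $t^s$. For $m,n\ge1$ put
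\begin{equation}\label{B}
B_{mn}=G_mH_n\T+H_mG_n\T=\tfrac12\bigl(Z_mZ_n\T-(SZ_m)(SZ_n)\T\bigr).
\end{equation}
With $\eta=0$, equation \eqref{Zeq} is the recurrence
\begin{equation}\label{rec}
Z_1=[\omega_0],\qquad
sZ_s=[G_{s-1}\omega_0]-\sum_{m+n=s}mB_{mn}\quad(s\ge2).
\end{equation}
Its first term gives $G_1=\nabla v_0$. Indeed, for any periodic $v_0$,
\begin{equation}\label{first}
[\nabla\times v_0]+(\nabla\cdot v_0)I
=\nabla v_0+\bigl((\nabla\cdot v_0)I-(\nabla v_0)\T\bigr),
\end{equation}
and the last bracket has divergence-free rows.

Nothing has been lost in passing from \eqref{cauchy} to \eqref{Zeq}:

\medskip\noindent
\textbf{Lemma.} \emph{Let $Z$ and $\eta$ be formal series without constant term
that satisfy \eqref{Zeq}, with $G$ and $H$ defined by \eqref{split}. Suppose that
all coefficients of $G$, $H$ and $\eta$ are continuous and that $\eta$ has zero
mean. Choose periodic $\xi_s$ with $\nabla\xi_s=G_s$. Then the map $x=a+\xi$ has
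$C=I+H$, $c=\omega_0$ and $J=1+\eta$.}

\medskip\noindent
\emph{Proof.} The series $D=C-I-H$ has divergence-free rows and no constant
term. Subtracting \eqref{Zeq} from \eqref{key} gives
\begin{equation}\label{defect}
\dot FD\T+\dot DF\T=[F(c-\omega_0)]+(\dot J-\dot\eta)I.
\end{equation}
Suppose that $D_st^s$ is the first non-zero term of $D$. The left-hand side then
starts with $sD_st^{s-1}$. On the right an antisymmetric and a scalar matrix
cannot cancel, so $c-\omega_0$ and $\dot J-\dot\eta$ are both $O(t^{s-1})$.
Calling their coefficients of that order $e$ and $f$, we have $sD_s=[e]+fI$.
The divergence of the rows gives $\nabla f=\nabla\times e$. A periodic gradient
and a periodic curl are orthogonal mode by mode, so both vanish. By
\eqref{piola}, $\nabla\cdot e=0$ and $e$ and $f$ have zero mean. Hence $e=0$ and
$f=0$, a contradiction. Thus $D=0$, and both terms on the right of
\eqref{defect} vanish.\hfill$\square$

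\subsection{Proving analyticity: one estimate for three classes of data}
\label{ss:proof}

Let $|\cdot|$ be the Euclidean norm of a vector, real or complex, and the
operator norm of a matrix. Thus $|M\T|=|M|$ and $|[w]|=|w|$. For periodic fields
fix one of the norms
\begin{align}
\|f\|&=\sum_{k\in\mathbb Z^3}e^{\sigma|k|}\,|\widehat f_k|,&&\sigma\ge0,\label{fourier}\\
\|f\|&=\sup_a|f(a)|+\sup_{a\ne b}\frac{|f(a)-f(b)|}{|a-b|^\alpha},&&0<\alpha<1.\label{holder}
\end{align}
They describe absolutely convergent Fourier series ($\sigma=0$), analytic fields
($\sigma>0$) and H\"older-continuous fields. Each dominates the supremum norm
and, by the triangle inequality, satisfies $\|fg\|\le\|f\|\,\|g\|$.

Let $\theta$ be the operator norm of $S$; since $S^2=1$, we have $\theta\ge1$.
For \eqref{fourier}, $\theta=1$, because $S$ multiplies each Fourier coefficient
by an orthogonal matrix. For \eqref{holder}, $\theta$ is at most an absolute
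constant times $1/(\alpha(1-\alpha))$; see the Appendix.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $v_0$ be periodic and divergence-free, with
$0<\|\omega_0\|<\infty$. Put}
\[
\Gamma=\min\bigl(\theta^2\|\omega_0\|,\ 2\theta\|\nabla v_0\|\bigr),\qquad
R=\frac1{3\Gamma}.
\]
\emph{Then \eqref{euler} has a unique classical solution for $|t|<R$. Its
displacement is given by a series \eqref{series} with}
\begin{equation}\label{bound}
\sum_{s\ge1}\|\nabla\xi_s\|R^s\le1,
\end{equation}
\emph{and every trajectory is analytic in the complex disk $|t|<R$. For the norm
\eqref{fourier} with $\sigma>0$, the map $x(a,t)$ is jointly analytic for
$|\operatorname{Im}a|<\sigma$, $|t|<R$. The trajectories of any classical
solution are analytic in time for as long as its vorticity has a finite norm
\eqref{fourier} or \eqref{holder}.}

\medskip
For the norms \eqref{fourier}, $\Gamma$ is simply $\|\omega_0\|$. The excluded
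case $\omega_0=0$ is a uniform translation.

\medskip\noindent
\emph{Proof.} $i$. \emph{The estimate.} Define $Z_s$ by \eqref{rec} and put
\[
z_s=\theta\max\bigl(\|Z_s\|,\|SZ_s\|\bigr).
\]
From $G_s=\frac12(Z_s+SZ_s)$, from \eqref{B} and from the definition of $\theta$,
\begin{equation}\label{three}
\theta\|G_s\|\le z_s,\qquad\theta^2\|B_{mn}\|\le z_mz_n,\qquad
z_s\le\theta^2\|Z_s\|.
\end{equation}
By \eqref{first}, $Z_1$ and $SZ_1$ are $\nabla v_0\mp(\nabla v_0)\T$, so
$\theta\|\omega_0\|\le z_1\le\Gamma$. For $s\ge2$, \eqref{rec} and \eqref{three}
give
\begin{equation}\label{ineq}
sz_s\le\Gamma z_{s-1}+\sum_{m+n=s}mz_mz_n
=\Gamma z_{s-1}+\frac s2\sum_{m+n=s}z_mz_n.
\end{equation}
Let $\zeta_N=\sum_{s\le N}z_sR^s$. Then $\zeta_1\le\frac13$. If $\zeta_N\le1$, we
multiply \eqref{ineq} by $R^s/s$ and sum over $2\le s\le N+1$ to get
\[
\zeta_{N+1}\le\Gamma R+\tfrac12\Gamma R\,\zeta_N+\tfrac12\zeta_N^2
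\le\tfrac13+\tfrac16+\tfrac12=1.
\]
Take $\xi_1=v_0$ and, for $s\ge2$, let $\xi_s$ be the periodic field of zero mean
with $\nabla\xi_s=G_s$. We have proved \eqref{bound}. Consequently
\eqref{series} and all its time derivatives converge in $C^1$ for $|t|<R$, and by
the Lemma the sum satisfies \eqref{cauchy}. For $\sigma>0$, \eqref{bound} also
makes the Fourier--Taylor series of $\xi$ converge uniformly for
$|\operatorname{Im}a|\le\sigma$, $|t|\le R$, which gives joint analyticity.

\smallskip
$ii$. \emph{Return to Eulerian variables.} For real $|t|<R$ we have
$\sup|\nabla\xi|<1$, so $a\mapsto x$ is a $C^1$ diffeomorphism, and
$v(x(a,t),t)=\dot x(a,t)$ defines a periodic $C^1$ field. It is divergence-free
because $J=1$. Since $\dot c=0$, \eqref{cdef} shows that $F\T\ddot F$ is
symmetric. Hence so is $\ddot FF^{-1}$, the Eulerian gradient of the
acceleration. The acceleration also has zero mean, because $J=1$ and the $\xi_s$
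have zero mean for $s\ge2$. It is therefore $-\nabla_xp$ for a periodic $p$, and
\eqref{euler} holds.

\smallskip
$iii$. \emph{Uniqueness and persistence.} Let $v+u$ be another classical solution.
Subtracting the equations and integrating against $u$ over the periodicity cell
gives
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\int|u|^2\dd x\Bigr|
\le2\sup|\nabla_xv|\int|u|^2\dd x,
\]
so $u$ vanishes if it does so initially. Finally, suppose that the vorticity of a
classical solution has finite norm at some instant. Taking that instant as the
origin of time, we see that nearby the solution is the one just constructed, and
its trajectories are analytic there.\hfill$\square$

\subsection{Sharper bounds on the radius of convergence}\label{ss:radius}

The value $\Gamma R=1/3$ already exceeds the refined value $0.3325$ of ZF. A
little more follows from \eqref{ineq} if we keep the factor $s$. For $t\ge0$ the
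polynomial $\zeta(t)=\sum_{s\le N}z_st^s$ satisfies
$\dot\zeta\le\Gamma(1+\zeta)+\zeta\dot\zeta$. It therefore cannot reach the value
$1$ before
\[
\Gamma t=\int_0^1\frac{1-\zeta}{1+\zeta}\dd\zeta=2\ln2-1\approx0.386,
\]
and Theorem~1 holds with $R=(2\ln2-1)/\Gamma$.

For planar flow nothing depends on $a_3$ and $\omega_0$ points along the third
axis, so $G\omega_0=0$. The factor $1+\zeta$ then disappears and
$\Gamma R=1/2$. This may be compared with the value $0.4434$ that ZF obtain for
one particular planar flow.

\section{Compressible flow in an Einstein--de Sitter universe}\label{s:cosmo}

\subsection{The Euler--Poisson equations and the Jacobian}

The cosmological model studied by ZF is
\begin{equation}\label{EP}
\partial_\tau v+(v\cdot\nabla_x)v=-\frac3{2\tau}(v+\nabla_x\varphi),\qquad
\partial_\tau\rho+\nabla_x\cdot(\rho v)=0,\qquad
\nabla_x^2\varphi=\frac{\rho-1}\tau.
\end{equation}
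Here $\rho$ is the density, $\varphi$ the gravitational potential and $\tau$ the
linear growth time, which now replaces $t$. As $\tau\to0$ one requires
\begin{equation}\label{slave}
\rho\to1,\qquad v\to v_0,\qquad-\nabla_x\varphi\to v_0,
\end{equation}
where $v_0=-\nabla\varphi_0$ for a given periodic $\varphi_0$. The flow is
potential, which by \eqref{cdef} means $c=0$, and mass conservation means
$\rho=1/J$.

Put $g=\ddot x+\frac3{2\tau}\dot x$. The momentum equation says that
$g=-\frac3{2\tau}\nabla_x\varphi$, and the Poisson equation then becomes
\begin{equation}\label{divg}
\tau^2J\,\nabla_x\cdot g=\tfrac32(J-1).
\end{equation}
By \eqref{cramer}, $J\nabla_x\cdot\dot x=\dot J$ and
$J\nabla_x\cdot\ddot x=\tr(\ddot FC\T)=\ddot J-\tr(\dot F\dot C\T)$. With
$J=1+\eta$, the Lagrangian equations are thus
\begin{equation}\label{LEP}
c=0,\qquad
\tau^2\ddot\eta+\tfrac32\tau\dot\eta-\tfrac32\eta=\tau^2\tr(\dot G\dot H\T).
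\end{equation}
The second one, a form of the Raychaudhuri equation, is equivalent to
\eqref{divg}. Its right-hand side is again quadratic in $Z$.

\subsection{The Taylor expansion}

The second equation in \eqref{LEP} leaves $\eta_1=\nabla\cdot v_0$ unrestricted,
and for $s\ge2$ it gives
\begin{equation}\label{eta}
\eta_s=\sum_{m+n=s}w_{mn}\tr(G_mH_n\T)
=\sum_{m+n=s}\frac ms\,w_{mn}\tr B_{mn},\qquad
w_{mn}=\frac{mn}{(s-1)(s+\frac32)}.
\end{equation}
The two sums agree by the symmetry $m\leftrightarrow n$. Equation \eqref{Zeq}
with $\omega_0=0$ now becomes
\begin{equation}\label{rec2}
Z_1=(\nabla\cdot v_0)I,\qquad
Z_s=-\sum_{m+n=s}\frac ms\bigl(B_{mn}-w_{mn}(\tr B_{mn})I\bigr)\quad(s\ge2).
\end{equation}
Every formal solution of \eqref{LEP} with $\xi_1=v_0$ obeys \eqref{rec2}. There is
thus at most one whose coefficients have zero mean.

Conversely, let $\|\nabla\cdot v_0\|<\infty$ and define $Z$ and $\eta$ by these
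formulae. All coefficients have finite norm, and $G_1=\nabla v_0$ by
\eqref{first}. Each $\eta_s$ has zero mean, since the rows of $G_m$ are periodic
gradients and those of $H_n$ are divergence-free. By the Lemma, the zero-mean
fields $\xi_s$ with $\nabla\xi_s=G_s$ form a formal solution of \eqref{LEP}.

\subsection{Analyticity of the trajectories}

\noindent
\textbf{Theorem 2.} \emph{Let $v_0=-\nabla\varphi_0$, where $\varphi_0$ is periodic
and $0<\|\nabla\cdot v_0\|<\infty$ in one of the norms \eqref{fourier},
\eqref{holder}. Put}
\[
\Gamma=\min\bigl(\theta^2\|\nabla\cdot v_0\|,\ 3\theta\|\nabla v_0\|\bigr),\qquad
R=\frac7{18\,\Gamma}.
\]
\emph{Then the formal solution satisfies $\sum_s\|\nabla\xi_s\|R^s\le7/9$. It is
analytic for $|\tau|<R$ and, if $\sigma>0$, jointly analytic for
$|\operatorname{Im}a|<\sigma$, $|\tau|<R$. For $0<\tau<R$ it is the displacement
of a solution of \eqref{EP}--\eqref{slave}.}

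\medskip\noindent
\emph{Proof.} $i$. \emph{The estimate.} For any $3\times3$ matrix $M$,
\[
\bigl((\tr M)I-M\T\bigr)(u\times u')=Mu\times u'+u\times Mu'.
\]
Every unit vector of $\mathbb C^3$ is the cross product of two unit vectors, so
\begin{equation}\label{trace}
|(\tr M)I-M|=|(\tr M)I-M\T|\le2|M|.
\end{equation}
By \eqref{first} this gives $\|H_1\|\le2\|\nabla v_0\|$, and hence
$z_1\le\Gamma$. Next, $w_{11}=\frac27$, while $w_{mn}\le mn/s^2\le\frac14$ for
$s\ge3$. For $0\le w\le\frac27$, \eqref{trace} yields
\[
|M-w(\tr M)I|\le(1-w)|M|+2w|M|\le\tfrac97|M|.
\]
Thus \eqref{rec2} and \eqref{three} give
$z_s\le\frac9{14}\sum_{m+n=s}z_mz_n$. With $\zeta_N=\sum_{s\le N}z_sR^s$ as
before, $\zeta_1\le\frac7{18}$, and $\zeta_N\le\frac79$ implies
\[
\zeta_{N+1}\le\tfrac7{18}+\tfrac9{14}\zeta_N^2\le\tfrac79.
\]
The bound and the analyticity follow as in Theorem~1.

\smallskip
$ii$. \emph{Return to Eulerian variables.} For $0<\tau<R$ the map $a\mapsto x$ is
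a $C^1$ diffeomorphism. By change of variables, $v=\dot x$ and $\rho=1/J$ satisfy
the continuity equation in the sense of distributions. Since $c=\dot c=0$, both
$\dot x$ and $\ddot x$ are curl-free functions of $x$. Hence
$g=-\frac3{2\tau}\nabla_x\varphi+b(\tau)$ with $\varphi$ periodic and $C^2$, and
\eqref{divg} is the Poisson equation for $\varphi$. The uniform vector $b$
vanishes, because over a periodicity cell
\[
\int\rho g\dd x=\int g\dd a=0,\qquad
\int\rho\nabla_x\varphi\dd x=\int(1+\tau\nabla_x^2\varphi)\nabla_x\varphi\dd x=0.
\]
This proves \eqref{EP}. The limits \eqref{slave} follow from $J\to1$,
$\dot x\to v_0$ and $-\nabla_x\varphi=\dot x+\frac23\tau\ddot x$.
\hfill$\square$

\medskip
In particular, particle paths do not cross before $\tau=R$; a conclusion of this
kind was obtained from the cubic recurrence by \citet{RVF}.

\section{Concluding remarks}\label{s:end}

Theorems~1 and~2 contain the analyticity results of ZF for both flows and all
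three classes of data. For the Fourier norms the constants $1/3$ and $7/18$
exceed the values stated there. For the H\"older norms both theorems give, as
$\alpha\to0$, a radius at least of order $\alpha/\|\nabla v_0\|$, which is the
dependence found by ZF. As in their paper, the flows are periodic and the
cosmological theorem concerns the expansion about $\tau=0$.

Two features of the unknown $Z$ account for the brevity of the proof. First, the
relation between a matrix and its cofactors, which is the source of the cubic
terms, never has to be imposed, since by the Lemma the equation propagates it.
Second, by \eqref{B} the nonlinearity involves only $Z$ and its reflection $SZ$,
and in the Fourier norms the reflection is an isometry. The triangle inequality
alone then gives constants that previously required a study of interacting
modes.

\appendix
\section{The Helmholtz projection in H\"older norms}

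The bound on $\theta$ is classical. We use the standard semigroup argument
\citep[cf.][]{Ste}. It suffices to bound the scalar operators with Fourier
multipliers $k_ik_j/|k|^2$ (zero at $k=0$). Let $f$ be periodic with
$\|f\|\le1$ in the norm \eqref{holder}, and let
$h_r(y)=(4\pi r)^{-3/2}e^{-|y|^2/4r}$ be the heat kernel on $\mathbb R^3$. The
function $f_r=(\partial_i\partial_jh_r)*f$ has Fourier coefficients
$-k_ik_je^{-r|k|^2}\widehat f_k$.

Derivatives of $h_r$ have zero integral, so in the convolutions defining $f_r$
and $\nabla f_r$ we may replace $f(a-y)$ by $f(a-y)-f(a)$, whose modulus is at
most $|y|^\alpha$. Rescaling $y$ by $\sqrt r$ gives
\[
|f_r|\le Kr^{\alpha/2-1},\qquad|\nabla f_r|\le Kr^{(\alpha-3)/2},
\]
with an absolute constant $K$. For $r\ge1$ the Fourier series also gives
$|f_r|\le Ke^{-r}$, after enlarging $K$. Hence $\psi=-\int_0^\infty f_r\dd r$
converges uniformly, has the required coefficients
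$k_ik_j\widehat f_k/|k|^2$, and satisfies $|\psi|\le K(1+2/\alpha)$. For
$|a-b|=d$,
\[
|\psi(a)-\psi(b)|\le2K\int_0^{d^2}r^{\alpha/2-1}\dd r
+Kd\int_{d^2}^\infty r^{(\alpha-3)/2}\dd r
=K\Bigl(\frac4\alpha+\frac2{1-\alpha}\Bigr)d^\alpha.
\]
Therefore $\theta\le\mathrm{const}/(\alpha(1-\alpha))$.

\end{document}
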